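\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\St}{St}
\newcommand{\Sc}{\widehat{\St}}

\begin{document}

\title{Strangeness of rational curves in the real plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arnold's invariants $J_\pm$ of a real rational plane curve are governed by
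Rokhlin's complex orientation formula. We give a formula for the third
invariant, the strangeness: once the isolated real points are taken into account,
it is determined by the signature of an explicit quadratic form of rank
$\binom{d-1}{3}$, where $d$ is the degree of the curve. We deduce the
complete list of its values in every degree.
\end{abstract}

\section{Introduction}

\subsection{Immersed circles and Arnold's invariants}

In a generic one-parameter family of immersed circles in the plane one meets
three kinds of degeneration: direct self-tangencies, inverse self-tangencies and
triple points. V.~Arnold \cite{A} attached an invariant to each of them. These
are $J_+$, $J_-$ and the \emph{strangeness} $\St$. A.~Shumakovich \cite{Sh}
found an explicit formula for $\St$, and O.~Viro \cite{V1} extended the three
invariants to the real projective plane. We recall the definition of $\St$ with
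the conventions of \cite[Section 2.2]{IMR}.

Let $K\subset\rp^2$ be an oriented immersed circle whose only multiple points are
transversal double points. Let $u\notin K$ be a point at which a local
orientation of $\rp^2$ is chosen. This choice orients the pencil of lines through
$u$. The \emph{index} $\ind(u)\in\frac12\Z$ is one half of the degree of the
projection of $K$ to this pencil. It grows by $1$ when $u$ crosses $K$ from right
to left. If $u$ is a double point, then $\ind(u)$ is the mean of the indices of the
four adjacent quadrants. If $q\in K$ is a simple point, then $\ind^2(q)$ stands for
the mean of the squares of the indices on the two sides of $K$.

\begin{definition}[Shumakovich, Viro]\label{def-St}
Choose a simple point $q\in K$. At each double point $p$, orient $\rp^2$ by the
two tangent vectors of $K$, taken in the order in which one meets them starting
from $q$. The \emph{strangeness} of $K$ is
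\[
\St(K)=-\sum_p\ind(p)+\ind^2(q)-\frac12 .
\]
\end{definition}

This number depends neither on $q$ nor on the orientation of $K$. For curves in
$\R^2$ it is Arnold's invariant.

\begin{example}
An oval has strangeness $0$, a lima\c{c}on with an inner loop has strangeness
$1$, and a line has strangeness $-\frac14$.
\end{example}

\subsection{Nodal rational curves}

Denote by $\cP_d$ the vector space of triples $\varphi=(f_0,f_1,f_2)$ of real
binary forms of degree $d$. We write the forms as polynomials in an affine
parameter $t$. We call $\varphi$ \emph{nodal} if the forms have no common root and
map $\cp^1$ birationally onto a curve $C\subset\cp^2$ whose only singular points
are nodes. The curve $C$ is then called a \emph{nodal rational curve of degree $d$
in $\rp^2$}. Nodal triples form an open dense subset of $\cP_d$.

A node $p=\varphi(a)=\varphi(b)$ is \emph{hyperbolic} if $a$ and $b$ are real,
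\emph{elliptic} if $b=\bar a$, and \emph{imaginary} if $p\notin\rp^2$. The real
point set of $C$ consists of the immersed circle $K=\varphi(\rp^1)$, oriented by
increasing $t$, and of the elliptic nodes, which are isolated points.

An elliptic node $p=\varphi(a)$, $\operatorname{Im}a>0$, has a \emph{complex
orientation}. If $\gamma$ is the expression of $\varphi$ in a real affine chart,
this is the local orientation of $\rp^2$ given by the frame
$(\operatorname{Re}\gamma'(a),\operatorname{Im}\gamma'(a))$. When the curve
passes through a cusp, a hyperbolic node becomes elliptic. Thus, in the algebraic
setting the two kinds of real nodes should be counted together.

\begin{definition}[cf.\ \cite{V1}]\label{def-Sc}
The \emph{complete strangeness} of a nodal rational curve $C$ is
\[
\Sc(C)=\St(K)+\sum_{p\ \mathrm{elliptic}}\ind(p),
\]
where each elliptic node carries its complex orientation. We also write
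$\Sc(\varphi)$.
\end{definition}

Reversing the orientation of $\rp^1$ reverses both $K$ and the complex
orientations, so $\Sc(C)$ does not depend on the parametrization.

Viro \cite{V1} introduced counterparts of Arnold's three invariants for real
algebraic curves and described two of them in terms of the complexification. For
instance, if all nodes of $C$ are hyperbolic, then Rokhlin's formula \cite{R}
says that $J_-(K)=1-d^2/4$. To our knowledge, nothing of this kind was known for
the strangeness, and the following question remained open.

\begin{problem}\label{problem}
Express the strangeness of a nodal rational curve in terms of its algebraic
geometry, and find all the values that it takes in a given degree.
\end{problem}

In degrees $4$ and $5$ the possible immersed circles are known from the isotopy
classifications, see \cite{IMR}. G.~Ishikawa \cite{I} studied the strangeness of
trigonometric curves of low degree with the maximal number of double points. For
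an arbitrary immersed circle in $\R^2$ with $n$ double points, H.-C.~Chang and
J.~Erickson \cite{CE} proved that $2\St+J_+=O(n^{3/2})$ and that this order is
attained. Since $n\le\binom{d-1}2$ for our curves, one expects the answer to be
cubic in $d$.

\subsection{Strangeness in degree $d$}

From now on $d\ge4$, and we put
\[
N=\binom{d-1}{3}.
\]
To $\varphi\in\cP_d$ we associate the vector-valued polynomial
\[
\psi(t)=(f_0,\,f_1,\,f_2,\,tf_0,\,tf_1,\,tf_2)
\]
and the quotient
\begin{equation}\label{def-B}
B_\varphi(t_1,\dots,t_6)=
\frac{\det\bigl(\psi(t_1),\dots,\psi(t_6)\bigr)}{\prod_{i<j}(t_j-t_i)} .
\end{equation}
This is a symmetric polynomial of degree at most $d-4$ in each variable. Let $U$
be the space of real symmetric polynomials in three variables of degree at most
$d-4$ in each variable. We have $\dim U=N$. Splitting the six variables into two
triples, we view $B_\varphi$ as a symmetric element of $U\otimes U$, that is, as a
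quadratic form on $U^*$. Denote its signature by $\sigma(\varphi)$.

The following two theorems solve Problem \ref{problem} for the complete
strangeness.

\begin{theorem}\label{thm-formula}
For every nodal $\varphi\in\cP_d$ the form $B_\varphi$ is non-degenerate, and
\[
\Sc(\varphi)=\frac{d-2}{4}+\frac{\sigma(\varphi)}{2}.
\]
\end{theorem}

\begin{theorem}\label{thm-values}
The values of the complete strangeness on nodal rational curves of degree $d$ in
$\rp^2$ are exactly the numbers
\[
-\frac{d(d-2)(d-4)}{12}+j,\qquad j=0,1,\dots,\binom{d-1}{3}.
\]
Each of them is attained by a curve without elliptic nodes. In particular, the
same numbers are exactly the values of $\St(K)$ on curves without elliptic nodes.
\end{theorem}

\begin{corollary}\label{cor-imaginary}
If a nodal rational curve $C$ of degree $d$ has an imaginary node, then
\[
\Bigl|\Sc(C)-\frac{d-2}{4}\Bigr|\le\frac12\binom{d-1}{3}-(d-4).
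\]
Thus, for $d\ge5$, a curve with the least or the greatest complete strangeness has
only real nodes.
\end{corollary}

\begin{remark}
In small degrees the lists are as follows.
\begin{center}
\begin{tabular}{@{}lccccc@{}}
\toprule
$d$ & $4$ & $5$ & $6$ & $7$ & $8$\\
\midrule
least value & $0$ & $-5/4$ & $-4$ & $-35/4$ & $-16$\\
greatest value & $1$ & $11/4$ & $6$ & $45/4$ & $19$\\
number of values & $2$ & $5$ & $11$ & $21$ & $36$\\
\bottomrule
\end{tabular}
\end{center}
For $d=4$ the form $B_\varphi$ is a single number, the determinant of the
coefficients of the six quintics $f_i$, $tf_i$. It is positive if $\Sc=1$ and
negative if $\Sc=0$. For curves with elliptic nodes our results concern $\Sc$; we
do not determine the range of the summand $\St(K)$ alone.
\end{remark}

The polynomial $\psi$ parametrizes the graph of $\varphi$ in the Segre embedding
of $\cp^1\times\cp^2$ into $\cp^5$, and $\sigma(\varphi)$ turns out to be a signed
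count of the real trisecant planes of this graph through a general real point.
Here we follow the theory of the encomplexed writhe of real algebraic links,
introduced by Viro \cite{V2}, whose extremal values were studied by G.~Mikhalkin
and S.~Orevkov \cite{MO}. Its relation to secant varieties and the extension to
higher dimensions appear in the work of M.~Kummer and R.~Sinn \cite{KS}.
D.~Agostini and M.~Kummer \cite{AK} presented the writhe as the signature of a
symmetric matrix, and $B_\varphi$ is an analogue of their form for curves in
$\cp^5$. The new point is that for the graph of a plane curve such a count
computes the strangeness.

Section \ref{sec-nodes} describes how $\Sc$ changes in families, and Section
\ref{sec-form} studies the form $B_\varphi$. The proofs of the statements above
are then given in Section \ref{sec-restrictions} (restrictions) and Section
\ref{sec-constructions} (constructions).

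\section{Real nodes and their indices}\label{sec-nodes}

\subsection{Weights of real nodes}

We write $[v,v']$ for the determinant of two vectors in $\C^2$. In a real affine
chart, $\gamma$ denotes the expression of $\varphi$, and indices are taken with
respect to the orientation of the chart.

\begin{lemma}\label{lem-line}
Let $\varphi$ be nodal, and let $u\in\rp^2$ be a point outside $K$ or a double
point of $K$. Let $L$ be a line through $u$ transversal to $K$. In an affine chart
containing $u$ and $L\cap K$ we have
\[
\ind(u)=\frac12\sum_t\sgn\,[\gamma'(t),\,u-\gamma(t)],
\]
where $t$ runs over the real parameters with $\gamma(t)\in L\setminus\{u\}$.
\end{lemma}

\begin{proof}
For $u\notin K$ this is the computation of the degree of the projection from $u$
at the regular value $L$. If $u$ is a double point, apply the formula to two
points of $L$ close to $u$, one on each side, and take the mean. The terms coming
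from the two branches through $u$ cancel. The four quadrants have indices
$i+1,i,i-1,i$ in cyclic order, so the mean over two opposite quadrants is
$\ind(u)$.
\end{proof}

After a change of parameter from $SL_2(\R)$, we may assume that the base point is
$q=\varphi(\infty)$. For a real node $p=\gamma(a)=\gamma(b)$ put
\[
J(p)=\frac{[\gamma'(a),\gamma'(b)]}{(b-a)^3},\qquad
w(p)=-\sgn J(p)\cdot\ind(p).
\]
The number $J(p)$ is symmetric in $a,b$, real and non-zero. The \emph{weight}
$w(p)$ does not depend on the chart.

\begin{lemma}\label{lem-weights}
We have $\Sc(\varphi)=\sum_p w(p)+\ind^2(q)-\frac12$, where $p$ runs over all real
nodes.
\end{lemma}

\begin{proof}
If $a<b$ are real, then $\sgn J(p)$ compares the orientation of Definition
\ref{def-St} with that of the chart. If $b=\bar a$ and $\operatorname{Im}a>0$,
then
\[
J(p)=-\frac{[\operatorname{Re}\gamma'(a),\operatorname{Im}\gamma'(a)]}
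{4(\operatorname{Im}a)^3},
\]
so $-\sgn J(p)$ compares the complex orientation with that of the chart.
\end{proof}

\subsection{Double points}

Let $\varphi$ be a triple without common roots. The \emph{fiber} of $\varphi$ over
$p\in\cp^2$ is the greatest common divisor of the pull-backs of the lines through
$p$. It is an effective divisor on $\cp^1$. If $\varphi$ is birational onto its
image, then the degree of the fiber is the multiplicity of the image at $p$.

In the rest of this section $\varphi_0\in\cP_d$ has no common root and is
birational onto its image, and $\varphi_0(\infty)$ is a non-singular point of the
image. For nodal $\varphi$ close to $\varphi_0$ the term $\ind^2(q)$ does not
depend on $\varphi$, and each real node of $\varphi$ is close to a real singular
point $p$ of $\varphi_0$. Denote by $W_p(\varphi)$ the sum of the weights of the
real nodes close to $p$.

\begin{proposition}\label{prop-double}
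If the fiber of $\varphi_0$ over $p$ has degree $2$, then $W_p(\varphi)$ is the
same for all nodal $\varphi$ sufficiently close to $\varphi_0$.
\end{proposition}

\begin{proof}
Let $a_0+b_0$ be the fiber; we allow $a_0=b_0$. Choose a real line $L$ through $p$
whose pull-back consists of $a_0+b_0$ and $d-2$ further distinct points. Choose an
affine chart containing the images of all real points of this divisor, as well as
$p$. Let $p'$ be a real node of $\varphi$ close to $p$, and let $L'$ be the line
through $p'$ parallel to $L$. The pull-back of $L'$ under $\varphi$ consists of the
fiber over $p'$ and of $d-2$ simple points close to the previous ones. By Lemma
\ref{lem-line}, the index $\ind(p')$ depends neither on $p'$ nor on $\varphi$.

It remains to show that $\sum_{p'}\sgn J(p')$ is constant. The divided difference
\[
\delta_\varphi=\frac{\gamma(a)-\gamma(b)}{a-b}
\]
is a real analytic map of the variables $(a+b,ab)$, defined near
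$(a_0+b_0,a_0b_0)\in\R^2$ and taking values in $\R^2$. Its zeros are the real
divisors of degree $2$ contained in a fiber. Since $\varphi_0$ is birational,
$a_0+b_0$ is an isolated zero of $\delta_{\varphi_0}$. The nearby zeros of
$\delta_\varphi$ correspond to the nodes $p'$, and the Jacobian at such a zero is
\[
-\frac{[\gamma'(a),\gamma'(b)]}{(a-b)^2}\cdot\frac1{a-b}=J(p').
\]
Hence $\sum_{p'}\sgn J(p')$ is the local degree of $\delta_{\varphi_0}$.
\end{proof}

\subsection{Triple points}\label{sec-triple}

Assume now that $p$ is an \emph{ordinary triple point}: the fiber
$g_0=a_1+a_2+a_3$ is reduced, and the three branches have distinct tangents.
Either all $a_i$ are real, and we take $a_1<a_2<a_3$, or $a_2=\bar a_1$ and $a_3$
is real. Choose coordinates with $p=(1:0:0)$, and use the chart
$\gamma=(f_1/f_0,f_2/f_0)$. For real forms $h_1,h_2$ of degree $d$, consider the
family
\begin{equation}\label{family}
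\varphi_s=\varphi_0+s\,(0,h_1,h_2).
\end{equation}
Put $v_i=\gamma_0'(a_i)$ and $u_i=(h_1(a_i),h_2(a_i))/f_0(a_i)$, and let
\begin{align*}
\mu&=[v_2,v_3][v_1,u_1]+[v_3,v_1][v_2,u_2]+[v_1,v_2][v_3,u_3],\\
\Delta&=(a_2-a_1)(a_3-a_1)(a_3-a_2).
\end{align*}
Both $\mu$ and $\Delta$ are alternating in the indices $1,2,3$, so $\mu/\Delta^3$
is real. We can achieve $\mu\ne0$, for example with $u_1=u_2=0$ and
$[v_3,u_3]\neq0$.

\begin{proposition}\label{prop-triple}
The triples $\varphi$ close to $\varphi_0$ which have a triple point close to $p$
form a smooth hypersurface. The function $W_p$ is constant on each side of it. If
$\mu\ne0$, then the family \eqref{family} is transversal to the hypersurface, and
there is a constant $c$ such that on the side containing $\varphi_s$ we have
\[
W_p=c+\frac12\sgn\frac{s\mu}{\Delta^3}.
\]
\end{proposition}

\begin{proof}
For $\varphi$ close to $\varphi_0$, the branches $i$ and $j$ meet transversally at
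a single point $p_{ij}$ close to $p$, which depends analytically on $\varphi$. The
point $p_{12}$ and the third branch are real, and a triple point occurs exactly
when $p_{12}$ lies on this branch.

Along \eqref{family} we have $p_{12}=sX+O(s^2)$, where $[v_i,X]=[v_i,u_i]$ for
$i=1,2$. The identity $[v_2,v_3]v_1+[v_3,v_1]v_2+[v_1,v_2]v_3=0$ gives
\begin{equation}\label{side}
[v_3,X-u_3]=-\frac{\mu}{[v_1,v_2]} .
\end{equation}
Up to a positive factor, this is the derivative of the signed distance from the
third branch to $p_{12}$, counted positively on the left. The statements on
smoothness and transversality follow.

Apply Lemma \ref{lem-line} as in the previous proof. The third branch contributes
$\frac12$ to $\ind(p_{12})$ if $p_{12}$ is on its left, and $-\frac12$ otherwise.
The other contributions are constant, and so is the sign of $J(p_{12})$. By
\eqref{side}, the variable part of $w(p_{12})$ is
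\[
-\sgn\frac{[v_1,v_2]}{(a_2-a_1)^3}\cdot\frac12\sgn\frac{-s\mu}{[v_1,v_2]}
=\frac12\sgn\frac{s\mu}{(a_2-a_1)^3}.
\]
If $a_2=\bar a_1$, then $p_{12}$ is the only real node close to $p$, and
$(a_3-a_1)(a_3-a_2)>0$. This gives the formula. If $a_1<a_2<a_3$, we add the two
terms obtained by cyclic permutation of the indices. The differences $a_2-a_1$,
$a_3-a_2$, $a_1-a_3$ have signs $+,+,-$, so the sum is $\frac12\sgn(s\mu)$. Since
$\Delta>0$, the formula holds again.
\end{proof}

\section{Trisecant planes of the graph}\label{sec-form}

\subsection{Spans of divisors}

A change of coordinates $A\in GL_3(\R)$ multiplies $B_\varphi$ by $(\det A)^2$.
In homogeneous form, the denominator of \eqref{def-B} is a product of $2\times2$
determinants. Hence a change of parameter from $SL_2(\R)$ transforms $B_\varphi$
by a linear automorphism of $U$. Neither operation affects the rank or the
signature.

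For an effective divisor $g=\sum m_ia_i$ on $\cp^1$, let
$\langle g\rangle\subset\C^6$ be the span of the derivatives $\psi^{(k)}(a_i)$,
$0\le k<m_i$. (At $\infty$ one uses the other affine chart.) If
$g=t_1+\dots+t_6$ does not contain $\infty$, then $B_\varphi(g)$ is the
determinant of the six successive divided differences of $\psi$. Therefore,
\begin{equation}\label{B-span}
B_\varphi(g)\ne0\quad\Longleftrightarrow\quad\dim\langle g\rangle=6 .
\end{equation}
A divisor $g$ of degree $3$ which does not contain $\infty$ defines a non-zero
evaluation functional $e_g\in U^*\otimes\C$. These functionals span
$U^*\otimes\C$, and the bilinear form $B_\varphi$ satisfies
\[
B_\varphi(e_g,e_{g'})=B_\varphi(g+g').
\]

\begin{lemma}\label{lem-span}
Let $\varphi$ have no common root, and let $\deg g=3$. If $g$ is not contained in
a fiber of $\varphi$, then $\dim\langle g\rangle=3$. If $g$ is the fiber over an
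ordinary triple point, then $\dim\langle g\rangle=2$ and $\dim\langle2g\rangle=5$.
\end{lemma}

\begin{proof}
We may assume that $g$ is the divisor of a cubic polynomial in $t$. Let $V$ be the
span of the images of $f_0,f_1,f_2$ in the three-dimensional algebra $\C[t]/(g)$.
Then $\dim\langle g\rangle=\dim(V+tV)$. If $g$ is not contained in a fiber, then
$\dim V\ge2$. In this case $\dim(V+tV)<3$ would make $V$ a proper ideal, and the
$f_i$ would have a common root.

For an ordinary triple point we use the notation of Section \ref{sec-triple}. The
vectors $\psi(a_i)$ are non-zero multiples of $(1,0,0,a_i,0,0)$, so they span a
two-dimensional space. Modulo this space, $\psi'(a_i)$ is a non-zero multiple of
$(v_i,a_iv_i)$. A relation $\sum c_i(v_i,a_iv_i)=0$ gives
$c_1(a_1-a_3)v_1+c_2(a_2-a_3)v_2=0$. Hence $c_1=c_2=0$, and then $c_3=0$.
\end{proof}

\subsection{An orthogonal basis}

\begin{proposition}\label{prop-rank}
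Let $\varphi\in\cP_d$ have no common root.
\begin{enumerate}
\item[(a)] If all fibers of $\varphi$ have degree at most $2$, then $B_\varphi$ is
non-degenerate.
\item[(b)] If the only fiber of degree at least $3$ is the fiber $g_0$ over an
ordinary triple point, then the kernel of $B_\varphi$ is spanned by $e_{g_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (b) we choose the parameter so that $g_0$ does not contain $\infty$. Let
$S_k$ be the space of complex binary forms of degree $k$. On the space $\cp^3$ of
divisors of degree $3$, consider the vector bundle $E$ of rank $3$ with fibers
$S_{d+1}/gS_{d-2}$. It fits into an exact sequence
\[
0\to\mathcal O(-1)^{d-1}\to\mathcal O^{d+2}\to E\to0 .
\]
The components of $\psi$ define a map $E^*\to\mathcal O^6$ whose image at $g$ is
$\langle g\rangle$. Together with a vector $z\in\C^6$ they give a map
$E^*\oplus\mathcal O\to\mathcal O^6$. Let $\Gamma_z$ be the subscheme where this
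map is not injective. Its expected codimension is $3$. By the Thom--Porteous
formula \cite[Theorem 14.4]{F}, if $\Gamma_z$ is finite, then its length is the
coefficient of $h^3$ in
\[
c(E^*)^{-1}=(1+h)^{d-1},
\]
where $h$ is the hyperplane class. This coefficient is $N$. (This is the classical
count of the trisecant lines of a rational curve in $\cp^4$.)

We claim that $\Gamma_z$ is finite and reduced for general $z$. By Lemma
\ref{lem-span}, a divisor $g\ne g_0$ belongs to $\Gamma_z$ if and only if
$z\in\langle g\rangle$. Such divisors correspond to the preimages of $z$ under the
map from the total space of $E^*$ to $\C^6$. Both spaces have dimension $6$. Hence
a general $z$ is a regular value with finitely many preimages, each of the form
\begin{equation}\label{z-sum}
z=\lambda_1\psi(a_1)+\lambda_2\psi(a_2)+\lambda_3\psi(a_3)
\end{equation}
with distinct finite $a_i$ and with all $\lambda_i\ne0$. Regularity means that the
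six vectors $\psi(a_i)$, $\lambda_i\psi'(a_i)$ are independent. Thus, the
derivatives $\lambda_i\psi'(a_i)$ of the relation \eqref{z-sum} form a basis of
the cokernel $\C^6/\langle g\rangle$. This is the condition for $g$ to be a
reduced isolated point of $\Gamma_z$. By \eqref{B-span}, we also get
$B_\varphi(e_g,e_g)\ne0$.

In case (b) the scheme $\Gamma_z$ contains $g_0$ as well. We may assume that
$z\notin\langle2g_0\rangle$. The kernel at $g_0$ is then spanned by the relation
$\sum\lambda_i\psi(a_i)=0$, in which all $\lambda_i$ are non-zero. By Lemma
\ref{lem-span}, the vectors $\lambda_i\psi'(a_i)$ form a basis of the cokernel
$\C^6/(\langle g_0\rangle+\C z)$. So $g_0$ is a reduced isolated point too, and
the claim is proved.

It follows that there are exactly $N$ divisors $g$ with $z\in\langle g\rangle$ in
case (a), and exactly $N-1$ in case (b). Let $g\ne g'$ be two of them. If
$\dim\langle g+g'\rangle=6$, then
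$\langle g\rangle\cap\langle g'\rangle=\langle\gcd(g,g')\rangle$. The left-hand
side contains $z$, and the right-hand side does not, because all $\lambda_i$ in
\eqref{z-sum} are non-zero. This contradiction shows that
$B_\varphi(e_g,e_{g'})=0$.

We have found $N$ (respectively, $N-1$) pairwise orthogonal non-isotropic vectors.
This proves (a), and shows that the corank is at most $1$ in case (b). Finally,
$\dim\langle g_0\rangle=2$ implies $B_\varphi(g_0+g')=0$ for every $g'$, so
$e_{g_0}$ lies in the kernel.
\end{proof}

\begin{remark}
In case (a), take $z$ real. A pair of complex conjugate divisors in $\Gamma_z$
contributes a hyperbolic plane to $B_\varphi$. Hence $\sigma(\varphi)$ is the sum
of the signs of $B_\varphi(2g)$ over the real trisecant planes $\langle g\rangle$
containing $z$.
\end{remark}

\subsection{The jump of the signature}

\begin{proposition}\label{prop-jump}
Let $\varphi_0$ be as in Proposition \ref{prop-rank}\,(b), and let $\varphi_s$ be a
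family \eqref{family} with $\mu\neq0$. For small $s\ne0$ we have
\[
\sigma(\varphi_s)=\sigma(\varphi_0)+\sgn\frac{s\mu}{\Delta^3}.
\]
\end{proposition}

\begin{proof}
The kernel of $B_{\varphi_0}$ is spanned by the real vector $e_{g_0}$. So it is
enough to show that the derivative of $B_{\varphi_s}(e_{g_0},e_{g_0})$ at $s=0$ is
a positive multiple of $\mu/\Delta^3$. We have
\[
B_{\varphi_s}(e_{g_0},e_{g_0})=\Delta^{-4}
\det\bigl(\psi(a_1),\psi'(a_1),\psi(a_2),\psi'(a_2),\psi(a_3),\psi'(a_3)\bigr).
\]
Division of $\psi$ by $f_0$ changes the determinant by the positive factor
$\bigl(\prod f_0(a_i)\bigr)^{-2}$. After an even permutation of the coordinates we
may therefore take $\psi=(1,t,\gamma_s,t\gamma_s)$.

At $s=0$ the three vectors $\psi(a_i)$ are dependent, so the variation of the
vectors $\psi'(a_i)$ does not contribute to the derivative of the determinant. This
derivative is thus a sum of three terms, linear in $u_1$, $u_2$, $u_3$,
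respectively. To compute the last one, translate $t$ so that $a_3=0$. We get the
determinant of the vectors
\begin{gather*}
(1,a_1,0,0),\quad(0,1,v_1,a_1v_1),\quad(1,a_2,0,0),\\
(0,1,v_2,a_2v_2),\quad(0,0,u_3,0),\quad(0,1,v_3,0),
\end{gather*}
which is
\[
-(a_2-a_1)\,[u_3,v_3]\,a_1a_2\,[v_1,v_2]=\Delta\,[v_1,v_2][v_3,u_3].
\]
The determinant and $\Delta$ are invariant under cyclic permutations of the
indices. Hence the three terms add up to $\Delta\mu$.
\end{proof}

\section{Restrictions}\label{sec-restrictions}

In this section we prove Theorem \ref{thm-formula} up to an additive constant.

\subsection{Degenerations of codimension two}

\begin{lemma}\label{lem-Z}
There is an algebraic subset $Z\subset\cP_d$ of codimension at least $2$ such that
every $\varphi\notin Z$ has no common root, is birational onto its image, and
satisfies the hypothesis of (a) or of (b) in Proposition \ref{prop-rank}.
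\end{lemma}

\begin{proof}
We count dimensions in the space of complex triples, whose dimension is $3d+3$.
The triples which factor through a map $\cp^1\to\cp^1$ of degree $k$, where
$2\le k\le d$, depend on at most $3d/k+2k+1\le3d+1$ parameters.

In each of the remaining cases we fix some points of $\cp^1$, and some points or a
flag in $\cp^2$. In adapted coordinates the condition then says that certain $f_i$
are divisible by given forms, and we obtain the following numbers.
\begin{center}
\begin{tabular}{@{}lcc@{}}
\toprule
 & linear conditions & parameters\\
\midrule
a common root & $1+1+1$ & $1$\\
a fiber of degree at least $4$ & $4+4$ & $4+2$\\
a non-reduced fiber of degree $3$ & $3+3$ & $2+2$\\
a triple point with two tangent branches & $3+5$ & $3+3$\\
two fibers of degree $3$, $d\ge5$ & $3+3+6$ & $6+4$\\
\bottomrule
\end{tabular}
\end{center}
Each line of the table describes a set of codimension at least $2$. For $d=4$ two
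triple points are excluded by the B\'ezout theorem. We take for $Z$ the real part
of the Zariski closure of the union of all these sets.
\end{proof}

\subsection{Comparison of the two invariants}

\begin{proposition}\label{prop-constant}
The number $2\,\Sc(\varphi)-\sigma(\varphi)$ is the same for all nodal
$\varphi\in\cP_d$.
\end{proposition}

\begin{proof}
The set $\cP_d\setminus Z$ is connected, and nodal triples are dense in it. Both
$\Sc$ and $\sigma$ are locally constant on the open set of nodal triples, the
latter by Proposition \ref{prop-rank}\,(a). So it suffices to show that each
$\varphi_0\notin Z$ has a neighborhood in which $2\,\Sc-\sigma$ takes a single
value on nodal triples. Choose the parameter so that $\varphi_0(\infty)$ is a
non-singular point.

Suppose that $\varphi_0$ has no triple point. Then $\Sc$ takes a single value by
Lemma \ref{lem-weights} and Proposition \ref{prop-double}, and $\sigma$ is constant
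by Proposition \ref{prop-rank}\,(a).

Otherwise $\varphi_0$ has a unique triple point, which is ordinary and real. The
hypersurface of Proposition \ref{prop-triple} divides a suitable neighborhood of
$\varphi_0$ into two connected parts. In each part all fibers have degree at most
$2$, so $\sigma$ is constant there. The other singular points of $\varphi_0$ give
constant contributions to $\Sc$ by Proposition \ref{prop-double}. By Propositions
\ref{prop-triple} and \ref{prop-jump}, the functions $2\,\Sc$ and $\sigma$ have the
same jump from one part to the other.
\end{proof}

\subsection{Imaginary nodes}

\begin{proposition}\label{prop-imaginary}
If a nodal $\varphi\in\cP_d$ has an imaginary node, then
$|\sigma(\varphi)|\le N-2(d-4)$.
\end{proposition}

\begin{proof}
Let $p=\varphi(a)=\varphi(b)$ be an imaginary node. The four points
$a,b,\bar a,\bar b$ are distinct. Let $\ell(t)$ be the pull-back of an equation of
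the line through $p$ and $\bar p$, and write
$\ell(t)=(t-a)(t-b)(t-\bar a)(t-\bar b)\,r(t)$. The space
$\langle a+b+\bar a+\bar b\rangle$ has dimension $4$, and the image of $\psi(t)$ in
the quotient by it is $(\ell(t),t\ell(t))$ in suitable coordinates. By
\eqref{def-B},
\[
B_\varphi(a,b,t,\bar a,\bar b,t')=\mathrm{const}\cdot r(t)\,r(t').
\]
Therefore, the Hermitian form $B_\varphi(\xi,\bar\eta)$ has rank at most $1$ on the
span $M$ of the vectors $e_{a+b+t}$, $t\in\C$.

The polynomials $P(t_1)P(t_2)P(t_3)$ with $\deg P\le d-4$ show that the
substitution $(t_1,t_2,t_3)=(a,b,t)$ maps $U\otimes\C$ onto the space of
polynomials of degree at most $d-4$ in $t$. Hence $\dim M=d-3$. Thus, a
non-degenerate Hermitian form of rank $N$ and signature $\sigma(\varphi)$ has a
totally isotropic subspace of dimension $d-4$, and the inequality follows.
\end{proof}

\section{Constructions}\label{sec-constructions}

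We put $t=\tan\theta$, $\theta\in\R/\pi\Z$, and identify binary forms with
homogeneous polynomials in $\cos\theta$ and $\sin\theta$. A form of degree $d-2$ is
regarded as a form of degree $d$ after multiplication by
$\cos^2\theta+\sin^2\theta$.

\subsection{Two extremal curves}

For $\kappa=\pm1$ consider
\[
\varphi_\kappa=(\cos m\theta,\ \sin m\theta,\ \cos n\theta),\qquad n=m+2\kappa,
\]
where $m=d$ if $\kappa=-1$, and $m=d-2$ if $\kappa=+1$. Both triples belong to
$\cP_d$ and have no common root.

\begin{proposition}\label{prop-examples}
The triples $\varphi_{-}$ and $\varphi_{+}$ are nodal, and
\[
\Sc(\varphi_-)=-\frac{d(d-2)(d-4)}{12},\qquad
\Sc(\varphi_+)=\frac{d(d-2)(d-4)}{12}+\frac{d-2}{2}.
\]
\end{proposition}

\begin{proof}
Let $O=(0:0:1)$. We describe the points of $\rp^2\setminus\{O\}$ as
$(\cos mx:\sin mx:y)$, where $y\in\R$ and $x_0\le x<x_0+\pi/m$. Choose $x_0$ so
that $nx_0=-\kappa\pi/(2m)$, and let $q$ be the point with $\theta=x_0$. The
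circle $K$ is the union of the $m$ graphs
\[
y_j(x)=\cos\Bigl(nx+\frac{2\pi\kappa j}{m}\Bigr),\qquad j=0,\dots,m-1,
\]
which correspond to $\theta=x+\pi j/m$. Starting from $q$, they are traversed from
left to right in the order of their numbers. The values $y_j(x)$ are the
projections to a line of the vertices of a regular $m$-gon, so no three of them
coincide.

\emph{The nodes.} The graphs $i<j$ meet when $nx+\kappa\pi(i+j)/m=\pi r$ for an
integer $r$. At such a point
\begin{equation}\label{slope}
\sgn(y_j'-y_i')=-\kappa(-1)^r .
\end{equation}
In particular, the intersection is transversal. The number $mnx/\pi$ passes through
the integers $0,1,\dots,m+1$ if $\kappa=1$, and through $1,\dots,m-2$ if
$\kappa=-1$. Call a pair $i<j$ \emph{special} if $i+j\in\{m-1,m\}$. We see that a
special pair of graphs meets $1+\kappa$ times, and any other pair meets once. There
are $m-1$ special pairs, and their differences $j-i$ are the numbers $1,\dots,m-1$.

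Thus, $K$ has $\binom m2+\kappa(m-1)$ double points. This number is
$\binom{d-1}2$ for $\kappa=-1$, and $\binom{d-1}2-1$ for $\kappa=1$. A real point
other than $O$ has only real preimages, so $\varphi_\kappa$ is birational onto its
image.

For $\kappa=1$, the fiber over $O$ consists of the points $t=\pm i$. In the chart
$(X,Y)=(f_0/f_2,f_1/f_2)$ we have
\[
X\pm iY=\frac{2(1+t^2)(1\pm it)^m}{(1+it)^d+(1-it)^d}.
\]
Hence $\gamma'(i)$ is a non-zero multiple of $(1,i)$. So $O$ is an elliptic node,
and its complex orientation is that of the chart. In both cases we have found
$\binom{d-1}{2}$ nodes. By the genus formula there are no other singular points.

\emph{The strangeness.} Consider an intersection point $p$ of the graphs $i<j$. If
$r$ is even, then the $j-i-1$ graphs with numbers between $i$ and $j$ pass above
$p$, and the other $m-(j-i)-1$ graphs pass below $p$. If $r$ is odd, it is the
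other way round. By Lemma \ref{lem-line}, the index of $p$ with respect to the
coordinates $(x,y)$ is $(-1)^r\bigl(\frac m2-(j-i)\bigr)$. By \eqref{slope}, the
point $p$ contributes
\[
\kappa\Bigl(\frac m2-(j-i)\Bigr)
\]
to the formula of Definition \ref{def-St}. The sum of these numbers over the
special pairs is zero. Their sum over all pairs is
\[
\kappa\Bigl(\frac m2\binom m2-\binom{m+1}3\Bigr)=\kappa\,\frac{m(m-1)(m-2)}{12}.
\]
At $x=x_0$ the graph $y_0$ is the uppermost one. The indices on the two sides of
$q$ are thus $\frac m2$ and $\frac m2-1$, and $\ind^2(q)-\frac12=m(m-2)/4$.
Altogether,
\[
\St(K)=\frac{m(m-2)\bigl(\kappa(m-1)+3\bigr)}{12}=\kappa\,\frac{d(d-2)(d-4)}{12}.
\]
For $\kappa=1$ we have to add the index of $O$. The line joining $O$ to
$\varphi_+(\theta)$ has direction $(\cos m\theta,\sin m\theta)$ in the chart
$(X,Y)$, so $\ind(O)=m/2=(d-2)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-formula} and Corollary \ref{cor-imaginary}]
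The form $B_\varphi$ is non-degenerate by Proposition \ref{prop-rank}\,(a).
Proposition \ref{prop-examples} gives
\[
\Sc(\varphi_+)-\Sc(\varphi_-)=\frac{(d-2)(d^2-4d+3)}{6}=N .
\]
By Proposition \ref{prop-constant}, we get
$\sigma(\varphi_+)-\sigma(\varphi_-)=2N$. Since $|\sigma|\le N$, this forces
$\sigma(\varphi_\pm)=\pm N$. The constant of Proposition \ref{prop-constant} is
therefore $\Sc(\varphi_+)+\Sc(\varphi_-)=(d-2)/2$, which proves the theorem. The
corollary now follows from Proposition \ref{prop-imaginary}.
\end{proof}

\subsection{Curves without elliptic nodes}

Let $H\subset\cP_d$ be the set of triples for which the form $f_0+if_1$ has all its
$d$ roots in the half-plane $\operatorname{Im}t>0$. This set is open and connected.
If $\varphi\in H$, then $|f_0+if_1|\ne|f_0-if_1|$ at every non-real $t$, so
$\varphi(t)$ is not a real point. Hence the nodal triples in $H$ have no elliptic
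nodes. We have $\varphi_-\in H$, since in this case $f_0+if_1=(1+it)^d$.

\begin{lemma}\label{lem-H}
The set $H$ contains a triple $\varphi$ such that $B_\varphi$ is positive definite.
\end{lemma}

\begin{proof}
Let $m=d-2$ and $Q_\rho=1-\rho\cos2\theta$. Consider the family
\[
\varphi^\rho=(Q_\rho\cos m\theta,\ Q_\rho\sin m\theta,\ \cos d\theta),
\qquad0\le\rho\le1+\varepsilon,
\]
which starts at $\varphi_+$. In the coordinate $\zeta=e^{2i\theta}$ the components
of $\varphi^\rho$ span the same complex space as
\[
P(\zeta),\qquad\zeta^mP(\zeta),\qquad1+\zeta^{m+2},
\qquad\text{where }P(\zeta)=\zeta-\frac\rho2(1+\zeta^2).
\]
For $\rho<1$ the roots of $P$ are off the unit circle, and for
$1\le\rho\le1+\varepsilon$ they are close to $1$. So $\varphi^\rho$ has no common
root if $\varepsilon$ is small.

Let us check that all fibers have degree at most $2$. The fiber over $O$ is given
by the quadratic form $P$. Up to the symmetry $\zeta\mapsto1/\zeta$, any other
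fiber is given by equations
\[
\zeta^m=c,\qquad1+\zeta^{m+2}=c'P(\zeta).
\]
It is thus contained in the divisor of the polynomial $1+c\zeta^2-c'P(\zeta)$. This
polynomial is non-zero: if its coefficient at $\zeta$ vanishes, then $c'=0$, and
its constant term is $1$. By Proposition \ref{prop-rank}\,(a), the form
$B_{\varphi^\rho}$ stays non-degenerate, and so it stays positive definite.

Fix $\rho>1$ close to $1$. Then $Q_\rho$ has two simple real roots
$\theta_1=-\theta_2$ close to $0$. For small $\lambda\in\C$ consider
\[
F_\lambda=Q_\rho\,e^{im\theta}+\lambda\cos d\theta .
\]
This form has $m$ roots close to $t=i$. Its two other roots are
\[
\theta=\theta_k-\lambda\,e^{-im\theta_k}\,
\frac{\cos d\theta_k}{Q_\rho'(\theta_k)}+O(\lambda^2),\qquad k=1,2 .
\]
The numbers $e^{-im\theta_1}$ and $e^{-im\theta_2}$ are linearly independent over
$\R$, so we can choose $\lambda$ for which both roots have positive imaginary
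part. The triple
$(\operatorname{Re}F_\lambda,\operatorname{Im}F_\lambda,\cos d\theta)$ then belongs
to $H$, and it differs from $\varphi^\rho$ by an element of $GL_3(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-values}]
A non-degenerate form of rank $N$ has signature $-N+2j$ with $0\le j\le N$, and
\[
\frac{d-2}4-\frac N2=-\frac{d(d-2)(d-4)}{12}.
\]
By Theorem \ref{thm-formula}, every value of $\Sc$ belongs to the list.

Conversely, nodal triples are dense in the connected open set $H\setminus Z$. By
Lemma \ref{lem-H} and the equality $\sigma(\varphi_-)=-N$, the signature takes both
values $\pm N$ on them. By Proposition \ref{prop-rank}, the form $B_\varphi$ has
corank at most $1$ everywhere in $H\setminus Z$. So, near any point of this set,
the signatures of nodal triples differ by at most $2$. If a value $-N+2j$ were
omitted, then the closures of the sets of nodal triples with smaller and with
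greater signature would divide $H\setminus Z$ into two disjoint non-empty closed
subsets. Hence every value is attained by a nodal triple in $H$, and the
corresponding curve has no elliptic nodes.
\end{proof}

\end{document}
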